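\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\al}{{\alpha}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{Convex orbits of the deep diagonal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
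The deep diagonal map $T_k$ sends a polygon to the polygon cut out by its consecutive $k$-diagonals. Schwartz's Pentagram Rigidity Conjecture predicts that, for $k\geq 3$, only Poncelet polygons stay convex under all forward and backward iterates. We show that small deformations of the regular $n$-gon obey the linearized octahedron equation, and we extend its oscillating solutions to exact orbits given by theta functions. These disprove the conjecture whenever $n>3k$, and for a set of pairs $(n,k)$ of density one. Barring a resonance, which never occurs for prime $n$, we also describe all orbits that stay near the regular polygon, and we find infinite families of pairs for which they are all Poncelet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pentagram map replaces a polygon of the projective plane by the polygon that its shortest diagonals cut out. Schwartz \cite{S92,S01} showed that its action on projective classes of convex polygons is recurrent, and the map was later found to be completely integrable \cite{OST,Sol}. It is closely tied to the octahedron equation, through Dodgson condensation \cite{S08} and through cluster algebras \cite{Glick}.

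Diagonals that join vertices $k$ steps apart give the deep diagonal maps $T_k$, the pentagram map being $T_2$. These maps share much of its algebraic structure \cite{GSTV,GP}, but for $k\geq 3$ they do not preserve convexity. One family of convex polygons does stay convex forever. A polygon is called \emph{Poncelet} if it is inscribed in one conic and circumscribed about another, and the theory of the Poncelet grid \cite{S07,LT} shows that $T_k$ and $T_k^{-1}$ preserve convex Poncelet polygons. Schwartz conjectured that there are no other examples \cite{S21,S24}.

\begin{conj}[Pentagram Rigidity]\label{conj}
Let $3\leq k<n/2$, with $k$ prime to $n$, and let $P$ be an $n$-gon. If $T_k^j(P)$ is convex for every $j\in\Z$, then $P$ is Poncelet.
\end{conj}

He proved this for $(n,k)=(8,3)$, first for octagons with fourfold rotational symmetry \cite{S21} and then for centrally symmetric octagons \cite{S24}. To our knowledge no other case has been decided. A related theorem of Izosimov \cite{Izo} says that a convex polygon with an odd number of vertices which is fixed by the pentagram map, up to a projective transformation and with the natural labeling, is Poncelet.

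We approach the conjecture with the method that Di Francesco and Soto-Garrido \cite{DFSG} used for arctic curves. They differentiate the octahedron equation at an exactly known solution, obtain a linear recursion for the response, and read the large scale behavior from its determinant. Here the known solution is the regular polygon. Its response obeys the same recursion, and the determinant sorts the Fourier modes of a deformation into those that grow and those that oscillate. Oscillating modes turn out to be common, and they lead to counterexamples.

Our main result is that Conjecture \ref{conj} is false for every $k\geq 3$ and every $n>3k$, starting with $(n,k)=(10,3)$, and that it is false for a set of pairs of density one. The examples are not even inscribed in a conic. They exist whether or not $k$ is prime to $n$.

In Section \ref{sec:two} we set up the maps, recall the Poncelet family, and compute the linear response of the regular polygon.

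Section \ref{sec:three} builds exact orbits out of theta functions and contains the disproof (Theorem \ref{thm:exact} and Corollary \ref{cor:false}).

Section \ref{sec:four} treats all orbits that stay near the regular polygon. If no mode is resonant, they fill a manifold of dimension $2+2e$, where $e$ counts the oscillating modes (Theorem \ref{thm:center}). A local form of the conjecture then holds exactly when $e=0$, for instance when $n=2k+1$. For every $n\geq7$ it holds if two of the maps are used together.

Section \ref{sec:five} lists what remains open and returns to the octahedron equation.

\section{Deep diagonal maps, Poncelet polygons and linear response}\label{sec:two}

\subsection{The maps $T_k$}

Throughout, $n\geq 7$ and $2\leq k<n/2$. We write
\[
\al=\frac{k\pi}{n},\qquad \beta=\frac{\pi}{n},\qquad \delta=\al-\beta,\qquad \sigma=\al+\beta,\qquad \theta_\ell=\frac{2\pi \ell}{n},
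\]
and
\begin{equation}\label{LR}
t=\frac{\tan\al}{\tan\beta}>1,\qquad R=\frac{\sin^2\delta}{\sin^2\sigma}=\Big(\frac{t-1}{t+1}\Big)^2,\qquad L=1-R .
\end{equation}
Thus $0<L,R<1$.

An $n$-gon is an $n$-periodic sequence $P=(P_\ell)_{\ell\in\Z}$ of points of $\R{\mathbb P}^2$. It is \emph{convex} if, in some affine chart, its points are the successive vertices of a strictly convex polygon. We identify the standard chart with $\C$, so that the regular $n$-gon has vertices $e^{i\theta_\ell}$.

\begin{defn}
The polygon $P'=T_k(P)$ has vertices
\[ P'_\ell=(P_\ell P_{\ell+k})\cap(P_{\ell+1}P_{\ell+k+1}). \]
The inverse map is $P_\ell=(P'_{\ell-1}P'_\ell)\cap(P'_{\ell-k-1}P'_{\ell-k})$. The \emph{orbit} of $P$ is the sequence of all $T_k^j(P)$, $j\in\Z$.
\end{defn}

Both maps are defined on convex polygons. Convex polygons $(P_{\ell,j})_{\ell\in\Z}$, $j\in\Z$, form an orbit as soon as
\begin{equation}\label{collinear}
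P_{\ell,j},\quad P_{\ell+k,j},\quad P_{\ell-1,j+1},\quad P_{\ell,j+1}\quad\text{are collinear for all }\ell,j .
\end{equation}

Let $V_\ell\in\R^3$ be homogeneous coordinates of $P_\ell$. For $1\leq s<n/2$, let $D_s(P)$ be the polygon with coordinates $V_\ell\times V_{\ell+s}$. Its vertices represent the lines $(P_\ell P_{\ell+s})$, and $D_s^2$ is a shift of the labels. We have
\[ T_k=D_1\circ D_k . \]
Let $\cM$ be the space of labeled $n$-gons modulo projective transformations, and let $o$ be the class of the regular polygon. Near $o$, the space $\cM$ is an analytic manifold of dimension $2n-8$ whose points are convex. The maps $D_s$ and $T_k$ are local analytic diffeomorphisms of $\cM$ fixing $o$.

\subsection{Poncelet polygons}

We describe a polygon near the regular one by its radial and tangential displacements $r_\ell,\tau_\ell$, its vertices being
\begin{equation}\label{polar}
Z_\ell=(1+r_\ell)\,e^{i(\theta_\ell+\tau_\ell)} .
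\end{equation}
The next lemma records Jacobi's classical parametrization of Poncelet polygons.

\begin{lemma}\label{lem:poncelet}
There is a continuous map $w\mapsto\cP(w)$ from the unit disc of $\C$ to $\cM$ such that $\cP(0)=o$, each $\cP(w)$ is Poncelet, and $T_k\cP(w)=\cP(e^{2i\sigma}w)$. The class $\cP(w)$ has a representative with
\[ r_\ell=0,\qquad \tau_\ell=\tfrac18\im(we^{2i\theta_\ell})+O(|w|^2). \]
\end{lemma}
\begin{proof}
Take Jacobi functions of modulus $\kappa\in[0,1)$ and quarter period $K$. Consider the polygon with vertices $(\cn x_\ell,\sn x_\ell)$, where $x_\ell=2K(\varphi+\theta_\ell)/\pi$. Its class depends only on $w=\kappa^2e^{2i\varphi}$, and we call it $\cP(w)$. The addition theorem \cite{WW} gives
\[ \cn(x\pm h)\cn x+\dn h\,\sn(x\pm h)\sn x=\cn h . \]
Take $h=2Ks/n$. The line through the vertices $\ell$ and $\ell+s$ then has coordinates
\[ \big(\cn(x_\ell+h),\ \dn h\,\sn(x_\ell+h),\ -\cn h\big). \]
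Hence $D_s\cP(w)=\cP(e^{2\pi is/n}w)$. This gives the formula for $T_k$, and the case $s=1$ shows that the sides are tangent to a conic. The last claim follows from the expansion $\am(2K\varphi/\pi)=\varphi+\frac18\kappa^2\sin2\varphi+O(\kappa^4)$, after a rotation by $-\varphi$.
\end{proof}

We will recognize polygons that are not Poncelet by the following test.

\begin{lemma}\label{lem:conic}
Consider a sequence of $n$-gons $Z_\ell=e^{i\theta_\ell}(1+\epsilon w_\ell+o(\epsilon))$, where the $w_\ell\in\C$ are fixed and $\epsilon\to0$ through nonzero real values. If each of them is inscribed in a conic, then
\[ \sum_{\ell=0}^{n-1}\re(w_\ell)\,e^{-im\theta_\ell}=0\qquad(3\leq m\leq n-3). \]
\end{lemma}
\begin{proof}
Let $F_\epsilon$ be a real polynomial of degree at most $2$ on the plane, of norm $1$, that vanishes at the vertices. Along a subsequence, $F_\epsilon$ tends to a polynomial vanishing on the regular polygon, hence to $c\,(|Z|^2-1)$ with $c\neq0$. Since $F_\epsilon(e^{i\theta})$ is a trigonometric polynomial of degree at most $2$, we have $\sum_\ell F_\epsilon(e^{i\theta_\ell})e^{-im\theta_\ell}=0$. Therefore
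\[ \sum_\ell \epsilon^{-1}\big(F_\epsilon(Z_\ell)-F_\epsilon(e^{i\theta_\ell})\big)e^{-im\theta_\ell}=0, \]
and the left side tends to $2c\sum_\ell\re(w_\ell)e^{-im\theta_\ell}$.
\end{proof}

\subsection{Linear response: the regular case}

The complexified space of infinitesimal displacements is the sum, over $m$ mod $n$, of the planes
\[ E_m=\big\{(r_\ell,\tau_\ell)=(u,iv)\,e^{im\theta_\ell}\ :\ (u,v)\in\C^2\big\}. \]
The infinitesimal projective transformations occupy the following part of it:
\begin{itemize}
\item dilations and rotations span $E_0$;
\item translations and the maps $Z\mapsto Z/(1+\re(\bar cZ))$ span $E_1\oplus E_{-1}$;
\item the maps $Z\mapsto Z+c\bar Z$ span the line $u=v$ in $E_2$ and its conjugate in $E_{-2}$.
\end{itemize}
Let $\bar E_{\pm2}$ be the quotients of $E_{\pm2}$ by these two lines. Each is spanned by a purely tangential displacement. The complexified tangent space of $\cM$ at $o$ is
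\begin{equation}\label{tangent}
\bar E_2\oplus\bar E_{-2}\oplus\bigoplus_{m=3}^{n-3}E_m .
\end{equation}

The maps $D_s$ and $T_k$ send the regular polygon to a similar polygon. In computing their differentials, we always undo that similarity.

\begin{prop}\label{prop:linear}
Put $\gamma=\pi s/n$. The differential of $D_s$ acts on $(u,v)\in E_m$ by $e^{im\gamma}J_s$, where
\[
J_s=\begin{pmatrix}-\cos m\gamma&-\tan\gamma\,\sin m\gamma\\ -\cot\gamma\,\sin m\gamma&\cos m\gamma\end{pmatrix},\qquad J_s^2=1,\quad \det J_s=-1 .
\]
The differential of $T_k$ acts by $e^{im\sigma}A_m$, where $A_m=J_1J_k$ has determinant $1$ and trace $2C_m$, with
\begin{equation}\label{Cm}
C_m=\cos m\al\cos m\beta+\tfrac12(t+t^{-1})\sin m\al\sin m\beta .
\end{equation}
Equivalently,
\begin{equation}\label{dispersion}
\cos m\delta=L\,C_m+R\cos m\sigma .
\end{equation}
\end{prop}
\begin{proof}
Represent the line $X\cos\phi+Y\sin\phi=p$ by the point $e^{i\phi}/p$. This differs from the convention of cross products by a fixed projective map. The image of \eqref{polar} under $D_s$ has vertices $(1+r'_\ell)e^{i(\theta_\ell+\gamma+\tau'_\ell)}/\cos\gamma$, where
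\[
(1+r_\ell)\cos(-\gamma+\tau_\ell-\tau'_\ell)=(1+r_{\ell+s})\cos(\gamma+\tau_{\ell+s}-\tau'_\ell)=\frac{\cos\gamma}{1+r'_\ell}.
\]
To first order this gives
\begin{align*}
2r'_\ell&=-(r_{\ell+s}+r_\ell)+\tan\gamma\,(\tau_{\ell+s}-\tau_\ell),\\
2\tau'_\ell&=(\tau_{\ell+s}+\tau_\ell)-\cot\gamma\,(r_{\ell+s}-r_\ell).
\end{align*}
Substituting an element of $E_m$ yields $e^{im\gamma}J_s$, and multiplying the two matrices yields \eqref{Cm}. Formula \eqref{dispersion} follows from $\frac12(t+t^{-1})=(1+R)/(1-R)$.
\end{proof}

Let $\rho_{\ell,j}$ be either component of the first order displacement of the $\ell$-th vertex after $j$ iterations. Since $A_m+A_m^{-1}=2C_m$, equation \eqref{dispersion} says that
\begin{equation}\label{wave}
\rho_{\ell+k,j}+\rho_{\ell+1,j}=L\,(\rho_{\ell,j+1}+\rho_{\ell+k+1,j-1})+R\,(\rho_{\ell+k+1,j}+\rho_{\ell,j}).
\end{equation}
This is a periodic reduction of the density equation of \cite{DFSG}, with constant coefficients $L+R=1$. The time direction of that equation, on the left side, runs along the polygon. The iteration count $j$ is one of its space directions. For this reason both growth and oscillation in $j$ can occur.

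\subsection{Elliptic and hyperbolic modes}

\begin{defn}
A \emph{mode} is an integer $m$ with $3\leq m\leq n-3$. It is \emph{elliptic} if $|C_m|<1$, \emph{parabolic} if $|C_m|=1$, and \emph{hyperbolic} if $|C_m|>1$.
\end{defn}

By \eqref{Cm} we have $C_{n-m}=\pm C_m$, so $m$ and $n-m$ have the same type. By \eqref{dispersion},
\begin{equation}\label{half}
\begin{aligned}
L(1-C_m)&=2\big(\sin^2\tfrac{m\delta}2-R\sin^2\tfrac{m\sigma}2\big),\\
L(1+C_m)&=2\big(\cos^2\tfrac{m\delta}2-R\cos^2\tfrac{m\sigma}2\big).
\end{aligned}
\end{equation}
In particular $C_2=1$. The eigenvalues on $\bar E_{\pm2}$ therefore have modulus $1$, in agreement with Lemma \ref{lem:poncelet}.

\begin{lemma}\label{lem:elliptic}
In each of the following cases, an integer $m\geq3$ is an elliptic mode and $n$ does not divide $mk$.
\begin{enumerate}
\item[(a)] $mk<n$.
\item[(b)] $n\leq 3k$, and there is an integer $\nu$ with
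\[ 0<\frac{\nu}{m}-\frac kn<\frac1{\pi m^2\tan\al}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $x=\tan(m\al/2)$ and $y=\tan(m\beta/2)$, which are both positive. From \eqref{Cm},
\begin{align*}
(1+x^2)(1+y^2)(1+C_m)&=2(1+txy)(1+xy/t),\\
(1+x^2)(1+y^2)(1-C_m)&=2(x-ty)(x-y/t).
\end{align*}
It suffices to show that $x>ty$. The function $\tan(m\phi/2)/\tan\phi$ has logarithmic derivative $m/\sin m\phi-2/\sin2\phi$. This is positive for $0<\phi<\pi/m$, because $z^{-1}\sin z$ decreases on $(0,\pi)$. Comparing $\phi=\al$ with $\phi=\beta$ gives $x>ty$.

(b) Put $s=\nu n-mk$. Then $s\geq1$ and $\pi sm\tan\al<n$. As $\tan\al\geq\sqrt3$, both $s$ and $m$ are less than $n/2$. Thus $m$ is a mode and $n\nmid mk$. Now
\[ (-1)^\nu C_m=\cos s\beta\cos m\beta-\tfrac12(t+t^{-1})\sin s\beta\sin m\beta . \]
The first term lies in $(0,1)$. The subtracted term is positive and less than $t\,sm\beta^2<sm\beta\tan\al<1$.
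\end{proof}

\begin{example}\label{ex:ten}
For $(n,k)=(10,3)$ we have $R=(\sqrt5-1)/(\sqrt5+1)$ and
\[ C_3=0,\qquad C_4=-\tfrac32,\qquad C_5=-\sqrt5 . \]
The modes $3$ and $7$ are elliptic, and the other three are hyperbolic.
\end{example}

\section{Convex orbits I: exact solutions}\label{sec:three}

In this section $m$ is an elliptic mode and $n\nmid mk$. We define $\omega_m\in(0,\pi)$ by $\cos\omega_m=C_m$. Our aim is to extend the oscillating solution of \eqref{wave} to an orbit of $T_k$. The ansatz is a Baker--Akhiezer function of genus one. Such functions are a standard tool for the octahedron equation \cite{KLWZ} and for the pentagram map \cite{Sol,Izo}, and the link between that equation and collinear quadruples of points is explained in \cite{Dol,GP}. What has to be shown here is that the polygons can be made closed, real and convex.

\subsection{Solution of the collinearity conditions}

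For $|q|<1$ put
\begin{align*}
S(z)&=\sin z\prod_{r\geq1}(1-2q^{2r}\cos2z+q^{4r}),\\
\Theta(z)&=\prod_{r\geq1}(1-2q^{2r-1}\cos2z+q^{4r-2}).
\end{align*}
These are analytic in $(z,q)$. For $0<q<1$ they are constant multiples of the Jacobi functions $\vartheta_1$ and $\vartheta_4$ \cite{WW}. They are real on $\R$, where moreover $\Theta>0$. We have $S(z+\pi)=-S(z)$ and $\Theta(z+\pi)=\Theta(z)$. If $q=e^{-\eta}$, both functions are multiplied by $-q^{-1}e^{-2iz}$ under $z\mapsto z+i\eta$.

\begin{lemma}\label{lem:theta}
Fix $0<q<1$ and $y\in\R$. The functions
\[ u_z(p)=\Theta(p+y+z)\,S(p-z)\qquad(z\in\R) \]
span a real vector space of dimension at most $2$.
\end{lemma}
\begin{proof}
Every real linear combination $u$ of them is entire, is real on $\R$, and satisfies
\[ u(p+\pi)=-u(p),\qquad u(p+i\eta)=q^{-2}e^{-4ip-2iy}u(p). \]
Hence $u=\sum_{\nu\ \rm odd}\hat u_\nu e^{i\nu p}$, with $\hat u_{\nu+4}=q^{\nu+2}e^{2iy}\hat u_\nu$ and $\hat u_{-1}=\overline{\hat u_1}$. So $u$ is determined by $\hat u_1\in\C$.
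\end{proof}

Given a real parameter $\omega$, we introduce the four points
\[ a=\frac{\omega-m\al}2,\qquad b=\frac{\omega+m\al}2,\qquad c=-\frac{m\beta}2,\qquad d=\frac{m\beta}2, \]
which satisfy $b-a=k(d-c)$, and the three functions
\[ f(p)=\frac{S(p-d)}{S(p-c)},\qquad g(p)=\frac{S(p-b)}{S(p-a)},\qquad h(p)=\frac{S(p-d)}{S(p-a)} . \]
For $\zeta\in\R$ we also set $x_{\ell,j}=\zeta+\ell(d-c)+j(d-a)$.

\begin{prop}\label{prop:ansatz}
Let $0<q<1$, $p_0\in\R$ and $p_1\in\C$. Assume that $f,g,h$ are finite and nonzero at $p_0$ and $p_1$, and that the \emph{closing conditions}
\begin{equation}\label{closing}
\frac{f(p_1)}{f(p_0)}=e^{2i\beta},\qquad \frac{g(p_1)}{g(p_0)}=e^{2i\al}
\end{equation}
hold. Put $\Lambda=h(p_1)/h(p_0)$. Then the points
\begin{equation}\label{exact}
Z_{\ell,j}=\Lambda^j\,e^{i\theta_\ell}\,\frac{\Theta(p_1+x_{\ell,j})}{\Theta(p_0+x_{\ell,j})}
\end{equation}
are $n$-periodic in $\ell$ and satisfy \eqref{collinear}.
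\end{prop}
\begin{proof}
Periodicity follows from $x_{\ell+n,j}=x_{\ell,j}+m\pi$. Put
\[ \psi_{\ell,j}(p)=\Theta(p+x_{\ell,j})\,f(p)^\ell\,h(p)^j . \]
By the first closing condition, $(\psi_{\ell,j}(p_0),\psi_{\ell,j}(p_1))\in\R\times\C=\R^3$ is a vector of homogeneous coordinates of $Z_{\ell,j}$. Fix $\ell$ and $j$. Put $G(p)=f(p)^\ell h(p)^j/S(p-a)$, and take $y=x_{\ell,j}-a$ in Lemma \ref{lem:theta}. Then
\[
\psi_{\ell,j}=G\,u_a,\qquad \psi_{\ell+k,j}=\frac{f^k}{g}\,G\,u_b,\qquad \psi_{\ell-1,j+1}=G\,u_c,\qquad \psi_{\ell,j+1}=G\,u_d .
\]
By \eqref{closing}, the function $f^k/g$ takes the same nonzero real value at $p_0$ and at $p_1$. Up to real factors, the four coordinate vectors are therefore the images of $u_a,u_b,u_c,u_d$ under the real linear map
\[ u\mapsto\big(G(p_0)u(p_0),\ G(p_1)u(p_1)\big). \]
By Lemma \ref{lem:theta} they lie in a plane through the origin of $\R^3$.
\end{proof}

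\subsection{Solution of the closing conditions}

The conditions \eqref{closing} are four real equations in the four real unknowns $(\omega,p_0,p_1)$. At $q=0$ they reduce to the relation \eqref{dispersion} for the linear response.

\begin{lemma}\label{lem:closing}
For $q$ near $0$, the closing conditions have a solution $\omega(q)\in\R$, $p_0(q)\in\R$, $p_1(q)\in\C\setminus\R$ depending smoothly on $q$, with $\omega(0)=\omega_m$. The functions $f,g,h$ are finite and nonzero at $p_0(q)$ and $p_1(q)$.
\end{lemma}
\begin{proof}
We first work at $q=0$, where $S=\sin$. We will construct a smooth right inverse of the map
\begin{equation}\label{themap}
(\omega,p_0,p_1)\longmapsto(\xi_1,\xi_2)=\Big(\frac{f(p_1)}{f(p_0)},\ \frac{g(p_1)}{g(p_0)}\Big)
\end{equation}
near the value $(e^{2i\beta},e^{2i\al})$.

Since $\sin m\beta\neq0$ and $\sin m\al\neq0$, both $f$ and $g$ are real M\"obius transformations of $\tan p$. Hence $g=M\circ f$ for a real M\"obius transformation $M$ that depends smoothly on $\omega$. We have
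\[
\frac{M(0)}{M(\infty)}=\frac{g(d)}{g(c)}=\frac{\sin(d-b)\sin(c-a)}{\sin(d-a)\sin(c-b)}=\frac{\cos m\delta-\cos\omega}{\cos m\sigma-\cos\omega}=:\chi(\omega).
\]
By \eqref{dispersion}, $\cos m\delta-\cos\omega_m=R(\cos m\sigma-\cos\omega_m)$. The two sides are nonzero, because $\cos m\delta-\cos m\sigma=2\sin m\al\sin m\beta\neq0$. So $M(0)$ and $M(\infty)$ are finite and nonzero for $\omega$ near $\omega_m$, and $\chi(\omega_m)=R$. The same inequality, together with $\sin\omega_m\neq0$, gives $\chi'(\omega_m)\neq0$.

For nonreal $\xi_1,\xi_2$, let $N$ be the M\"obius transformation that sends $1,\xi_1,\bar\xi_1$ to $1,\xi_2,\bar\xi_2$. It is real by uniqueness, and it depends smoothly on $(\xi_1,\xi_2)$. For $(\xi_1,\xi_2)=(e^{2i\beta},e^{2i\al})$ it is multiplication by $t$ in the coordinate $(z-1)/(z+1)$, so that
\[ N(0)=\frac{1-t}{1+t},\qquad N(\infty)=\frac{1+t}{1-t},\qquad \frac{N(0)}{N(\infty)}=R . \]
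For $(\xi_1,\xi_2)$ near this value, we can therefore solve $\chi(\omega)=N(0)/N(\infty)$ for a smooth function $\omega$ with values near $\omega_m$. Put $\mu=M(0)/N(0)$. The transformation $M^{-1}\circ(\mu N)$ fixes $0$ and $\infty$, so it is multiplication by a real number $\lambda\neq0$. Thus
\[ M(\lambda z)=\mu N(z)\qquad\text{for all }z . \]

As a function on $\C/\pi\Z$, $f$ is a biholomorphism onto the Riemann sphere minus the two nonreal points $e^{\pm im\beta}$. The number $\lambda e^{2i\beta}$ is neither of them, since $m\not\equiv\pm2$ mod $n$. We can thus choose, smoothly in $(\xi_1,\xi_2)$, a real $p_0$ with $f(p_0)=\lambda$ and a nonreal $p_1$ with $f(p_1)=\lambda\xi_1$. Then $g(p_0)=\mu$ and $g(p_1)=\mu\xi_2$. This is the required right inverse. These four values of $f$ and $g$ are finite and nonzero, so $p_0$ and $p_1$ differ from $a,b,c,d$ mod $\pi$. Hence $h$ too is finite and nonzero at $p_0$ and $p_1$.

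The source and target of \eqref{themap} both have real dimension $4$. Its differential is therefore invertible at the solution just found. The implicit function theorem continues this solution to small $q$, and the remaining assertions persist by continuity.
\end{proof}

\subsection{Convexity and the failure of rigidity}

\begin{thm}\label{thm:exact}
Let $m$ be an elliptic mode with $n\nmid mk$, and let $\omega,p_0,p_1$ be as in Lemma \ref{lem:closing}. There is $q_0>0$ such that, for all $0<q<q_0$ and all $\zeta\in\R$, the polygons $(Z_{\ell,j})_{\ell\in\Z}$ of \eqref{exact} form an orbit of $T_k$ with the following properties.
\begin{enumerate}
\item[(a)] Each of them is convex. Up to a similarity it is within $O(q)$ of the regular $n$-gon, uniformly in $j$ and $\zeta$.
\item[(b)] None of them is inscribed in a conic.
\end{enumerate}
\end{thm}
\begin{proof}
The $j$-th polygon is $\Lambda^j$ times the $0$-th polygon with $\zeta$ replaced by $\zeta+j(d-a)$. It is therefore enough to prove (a) and (b) for $j=0$, uniformly in $\zeta\in\R/\pi\Z$. From $\Theta(z)=1-2q\cos2z+O(q^2)$ and $2x_{\ell,0}=2\zeta+m\theta_\ell$ we get
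\begin{gather*}
Z_{\ell,0}=e^{i\theta_\ell}\big(1+qw_\ell+O(q^2)\big),\\
w_\ell=2\cos(2p_0+2\zeta+m\theta_\ell)-2\cos(2p_1+2\zeta+m\theta_\ell).
\end{gather*}
Here and below $p_0,p_1$ are evaluated at $q=0$. This proves (a) for small $q$. By Proposition \ref{prop:ansatz}, the polygons then form an orbit.

For (b), we compute
\[
\re w_\ell=\re\big(\Gamma\, e^{i(2\zeta+m\theta_\ell)}\big),\qquad \Gamma=2e^{2ip_0}-2\cosh(2\im p_1)\,e^{2i\re p_1}.
\]
Since $p_1$ is not real, $\Gamma\neq0$. Moreover $2m\neq n$. Indeed, if $2m=n$, then $k$ is odd because $n\nmid mk$, and \eqref{Cm} gives $|C_m|=\frac12(t+t^{-1})>1$. It follows that
\[ \sum_{\ell=0}^{n-1}\re(w_\ell)\,e^{-im\theta_\ell}=\tfrac n2\,\Gamma e^{2i\zeta}\neq0 . \]
If (b) failed for arbitrarily small $q$, we could choose inscribed polygons with $q\to0$ and $\zeta$ convergent. This would contradict Lemma \ref{lem:conic}.
\end{proof}

\begin{cor}\label{cor:false}
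For all $k\geq3$ and $n>3k$, there is an $n$-gon which is not Poncelet and whose images under all the maps $T_k^j$, $j\in\Z$, are convex. In particular, Conjecture \ref{conj} is false. Among the coprime pairs with $3\leq k<n/2$ and $n\leq N$, the proportion for which it is false tends to $1$ as $N\to\infty$.
\end{cor}
\begin{proof}
If $n>3k$, Lemma \ref{lem:elliptic}(a) lets us apply Theorem \ref{thm:exact} with $m=3$.

Next, let $\mathcal G$ be the set of $x\in(\frac13,\frac12)$ such that $0<\nu/m-x<1/(\pi m^2\tan\pi x)$ for some integers $\nu$ and $m\geq3$. By Lemma \ref{lem:elliptic}(b), the theorem applies whenever $k/n\in\mathcal G$. The set $\mathcal G$ is open, and we claim that it has full measure in $(\frac13,\frac12)$. Let $x=[0;a_1,a_2,\dots]$ be irrational. Its convergents $\nu_r/m_r$ of odd index satisfy $0<\nu_r/m_r-x<1/(a_{r+1}m_r^2)$. The Gauss map is mixing \cite{Bil}, so its square is ergodic, and the partial quotients of even index are unbounded for almost every $x$. This proves the claim.

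The theorem thus applies whenever $k/n$ lies in a certain open subset of $(0,\frac12)$ of full measure. The last assertion follows from the equidistribution of Farey fractions.
\end{proof}

\begin{example}
For $(n,k,m)=(10,3,3)$, the parameters at $q=0$ are
\[
\omega=\frac\pi2,\qquad (a,b,c,d)=\Big(-\frac{\pi}{5},\ \frac{7\pi}{10},\ -\frac{3\pi}{20},\ \frac{3\pi}{20}\Big),
\]
with $\tan p_0\approx-0.91$ and $\tan p_1\approx-0.75+0.27\,i$. Formula \eqref{exact} describes a decagon carrying a small wave with three crests. Each application of $T_3$ shrinks and rotates the decagon and moves the wave along it.
\end{example}

\section{Convex orbits II: the neighborhood of the regular polygon}\label{sec:four}

The orbits of Section \ref{sec:three} excite one mode at a time. We now show that the elliptic modes can all be excited together, and that this accounts for every orbit near $o$. The tool is a single conserved quantity.

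\subsection{A conserved quantity}

Write $[\ell,\ell',\ell'']=\det(V_\ell,V_{\ell'},V_{\ell''})$ and define, near $o$,
\begin{equation}\label{H}
H(P)=\sum_{\ell=0}^{n-1}\log\left|\frac{[\ell,\ell+1,\ell+k]\,[\ell,\ell-1,\ell-k]}{[\ell,\ell+1,\ell-k]\,[\ell,\ell-1,\ell+k]}\right| .
\end{equation}
Each ratio is a cross-ratio of four lines through $P_\ell$, so $H$ is an analytic function on $\cM$ near $o$. Invariant products of cross-ratios of this kind go back to Schwartz \cite{S92,S01}; see also \cite{GP}. We include the short proof of invariance.

\begin{lemma}\label{lem:H}
The function $H$ is invariant under $D_1$ and $D_k$, hence under $T_k$.
\end{lemma}
\begin{proof}
Let $\{s,s'\}=\{1,k\}$. Formula \eqref{H} is unchanged if $(1,k)$ is replaced by $(s,s')$. Put $V'_\ell=V_\ell\times V_{\ell+s}$ and $\Delta_\ell=[\ell-s,\ell,\ell+s]$. Then $V'_{\ell-s}\times V'_\ell=\Delta_\ell V_\ell$, and so
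\[ \det(V'_{\ell-s},V'_\ell,V'_{\ell'})=\Delta_\ell\,[\ell,\ell',\ell'+s]. \]
The factors $\Delta_\ell$ and $\Delta_{\ell+s}$ cancel in the $\ell$-th term of $H(D_sP)$, which becomes
\[
\log\left|\frac{[\ell+s,\ell+s',\ell+s+s']\;[\ell,\ell-s',\ell+s-s']}{[\ell+s,\ell-s',\ell+s-s']\;[\ell,\ell+s',\ell+s+s']}\right| .
\]
In the sum over $\ell$, shift the index by $-s-s'$ and by $s'$ in the two upper brackets, and by $s'-s$ and by $-s'$ in the two lower ones. The result is $H(P)$.
\end{proof}

\begin{prop}\label{prop:hessian}
The point $o$ is a critical point of $H$. The Hessian of $H$, extended to a Hermitian form $Q$ on \eqref{tangent}, is negative definite on the sum of $\bar E_2$, $\bar E_{-2}$ and the planes $E_m$ with $m$ elliptic.
\end{prop}
\begin{proof}
The cyclic shift of the labels preserves $H$ and acts on the $m$-th summand of \eqref{tangent} by $e^{2im\beta}$. These eigenvalues are distinct and different from $1$. Hence $dH$ vanishes at $o$, and the summands are orthogonal for $Q$.

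We first evaluate $Q$ on tangential displacements. If the vertices are $e^{i\phi_\ell}$, the absolute value of a bracket is $4$ times the product of the three numbers $|\sin\frac12(\phi_\ell-\phi_{\ell'})|$ attached to the sides of the triangle. Therefore
\[
H=2\sum_\ell\Big(\log\big|\sin\tfrac12(\phi_{\ell+k-1}-\phi_\ell)\big|-\log\big|\sin\tfrac12(\phi_{\ell+k+1}-\phi_\ell)\big|\Big).
\]
With $\phi_\ell=\theta_\ell+\epsilon\tau_\ell$, the second derivative at $\epsilon=0$ is
\[
-\frac12\sum_\ell\left(\frac{(\tau_{\ell+k-1}-\tau_\ell)^2}{\sin^2\delta}-\frac{(\tau_{\ell+k+1}-\tau_\ell)^2}{\sin^2\sigma}\right).
\]
On the displacement $r_\ell=0$, $\tau_\ell=e^{im\theta_\ell}$, the form $Q$ thus takes the value
\begin{equation}\label{Qm}
Q_m=-\frac{2n}{\sin^2\delta}\big(\sin^2m\delta-R\sin^2m\sigma\big).
\end{equation}
For $m=\pm2$ this is $-8n(\sin^2\sigma-\sin^2\delta)<0$, which settles $\bar E_{\pm2}$.

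Now let $m$ be elliptic, and put $x=m\delta/2$, $y=m\sigma/2$. By \eqref{half},
\[ \sin^2x>R\sin^2y,\qquad\cos^2x>R\cos^2y . \]
We also have $\sin^2x\geq\sin^2y$ or $\cos^2x\geq\cos^2y$. In either case $\sin^2x\cos^2x>R\sin^2y\cos^2y$, so $Q_m<0$.

It remains to see that $Q$ has only one sign on $E_m$. Let $v_+$ be an eigenvector of $A_m$ with eigenvalue $e^{i\omega_m}$, where $\cos\omega_m=C_m$. Since $J_1A_mJ_1=A_m^{-1}$, the vector $v_-=J_1v_+$ has eigenvalue $e^{-i\omega_m}\neq e^{i\omega_m}$. Invariance under $T_k$ makes $v_+$ and $v_-$ orthogonal for $Q$, and invariance under $D_1$ gives $Q(v_+)=Q(v_-)$. So $Q$ is a real multiple of a positive definite form on $E_m$, and the multiple is negative because $Q_m<0$.
\end{proof}

\subsection{All orbits near the regular polygon}

We use the center manifold theorem in the following form \cite{HPS,Shub}. Let $F$ be a smooth local diffeomorphism fixing $o$. Its \emph{center space} is the sum of the generalized eigenspaces of $dF_o$ for the eigenvalues of modulus $1$. There are a neighborhood $U$ of $o$ and an embedded $C^2$ disc $W\subset U$ through $o$, tangent there to the center space, such that:
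\begin{enumerate}
\item[(i)] $F$ and $F^{-1}$ map a neighborhood of $o$ in $W$ into $W$;
\item[(ii)] every point whose forward and backward iterates all lie in $U$ belongs to $W$.
\end{enumerate}

\begin{thm}\label{thm:center}
Assume that no mode is parabolic, and let $e$ be the number of elliptic modes. There are a neighborhood $U$ of $o$ in $\cM$ and a $C^2$ submanifold $W\subset U$ through $o$, of dimension $2+2e$, with the following properties.
\begin{enumerate}
\item[(a)] Every class whose orbit under $T_k$ lies in $U$ belongs to $W$.
\item[(b)] For each neighborhood $U'$ of $o$, every class of $W$ close enough to $o$ has its whole orbit in $U'$. In particular, its iterates are all convex.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:linear}, the complexified center space of $T_k$ is the sum of $\bar E_{\pm2}$ and the elliptic planes. Its dimension is $2+2e$. Let $W$ be a center manifold. Then (a) is property (ii).

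By Proposition \ref{prop:hessian}, the restriction of $H$ to $W$ has a strict local maximum at $o$. Choose a compact neighborhood $B\subset U'$ of $o$ in $W$ such that $H<H(o)$ on $B\setminus\{o\}$. By (i), there is an open neighborhood $B'$ of $o$ in $W$, strictly contained in $B$, with $T_k^{\pm1}(B')\subset B$. Let $\epsilon>0$ be the minimum of $H(o)-H$ on the compact set $B\setminus B'$. By Lemma \ref{lem:H}, both $T_k$ and $T_k^{-1}$ preserve the set
\[ \{P\in B'\ :\ H(o)-H(P)<\epsilon\}, \]
which is a neighborhood of $o$ in $W$. This proves (b).
\end{proof}

\begin{defn}
The pair $(n,k)$ is \emph{locally rigid} if there is a neighborhood of $o$ such that every class whose orbit under $T_k$ lies in it is Poncelet.
\end{defn}

\begin{cor}\label{cor:criterion}
Assume that no mode is parabolic. Then $(n,k)$ is locally rigid if and only if no mode is elliptic.
\end{cor}
\begin{proof}
Suppose that $m$ is elliptic. Then $W$ contains a $C^1$ curve through $o$ tangent to the displacement $r_\ell=\cos m\theta_\ell$, $\tau_\ell=0$. By Lemma \ref{lem:conic}, its points close to $o$, other than $o$, are not inscribed in a conic. By Theorem \ref{thm:center}(b), their orbits stay as close to $o$ as we wish.

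Suppose now that $e=0$, so that $W$ is a surface. For small $w$, the orbit of $\cP(w)$ stays in $U$ by Lemma \ref{lem:poncelet}, and hence $\cP(w)\in W$. The map $\cP$ from a small disc to $W$ is continuous, and it is differentiable at $0$ with invertible differential. A small circle around $0$ is therefore sent to a loop of winding number $\pm1$ around $o$. Consequently the image of $\cP$ contains a neighborhood of $o$ in $W$. Local rigidity follows from Theorem \ref{thm:center}(a).
\end{proof}

\begin{example}
For $(n,k)=(10,3)$, Example \ref{ex:ten} gives $e=2$. Near $o$, the decagons whose orbits stay close to $o$ form a manifold of dimension $6$ in the $12$-dimensional space $\cM$, while the Poncelet family has dimension $2$. Every other nearby decagon leaves $U$ in forward or backward time. An experiment with randomly chosen decagons will therefore not find these orbits.
\end{example}

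\subsection{Special cases}

\subsubsection{The longest diagonals}

\begin{prop}\label{prop:rigid}
If $n=2k+1$, or if $n=2k+2$ with $k$ odd, then all modes are hyperbolic, and $(n,k)$ is locally rigid. If $n=2k+2$ with $k$ even, then the mode $n/2$ is elliptic and all other modes are hyperbolic.
\end{prop}
\begin{proof}
Let $n=2k+1$. Replacing $m$ by $n-m$ if necessary, we may take $m=2r$ with $2\leq r\leq(n-3)/2$. Put $z=\cos r\beta$. Since $m\al=r\pi-r\beta$, formula \eqref{Cm} gives
\[ 1+(-1)^rC_{2r}=(1+z)\big(1-(2+t+t^{-1})\,z(1-z)\big). \]
This identity also holds for $r=1$, where $C_2=1$ yields $(2+t+t^{-1})\cos\beta\,(1-\cos\beta)=1$. For $r$ in our range,
\[ 1-\cos\beta<\sin\tfrac{3\beta}2\leq z<\cos\beta . \]
Hence $z(1-z)>\cos\beta\,(1-\cos\beta)$, and $(-1)^rC_{2r}<-1$.

Let $n=2k+2$. Then $\sigma=\pi/2$, $\delta=\pi/2-2\beta$ and $L=\sin^22\beta$, and we use \eqref{dispersion}. For even $m$,
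\[ L|C_m|=|R-\cos2m\beta|\geq R-\cos2m\beta>R-\cos4\beta=L . \]
For odd $m$ we have $L|C_m|=|\sin2m\beta|$. This vanishes if $m=n/2$, and otherwise it is at least $\sin2\beta>L$. Finally, $n/2$ is odd exactly when $k$ is even.
\end{proof}

\begin{cor}\label{cor:two}
For every $n\geq7$ there is a neighborhood of $o$ with the following property. If the orbits of a class under $T_3$ and under $T_{\lfloor(n-1)/2\rfloor}$ both lie in it, then the class is Poncelet.
\end{cor}
\begin{proof}
By Proposition \ref{prop:rigid}, only the case $n\equiv2$ mod $4$ needs an argument. Let $W$ and $W'$ be center manifolds of $T_{n/2-1}$ and $T_3$. The complexified tangent space of $W$ at $o$ is $\bar E_2\oplus\bar E_{-2}\oplus E_{n/2}$. For $k=3$ we have $|C_{n/2}|=\frac12(t+t^{-1})>1$, so the tangent space of $W'$ is a sum of summands of \eqref{tangent} other than $E_{n/2}$.

Write $W'$ as a graph over its tangent space. It then lies in the zero set of a $C^1$ map to $\R^2$ whose differential at $o$ is the projection onto the real plane in $E_{n/2}$. Near $o$, this zero set meets $W$ in a surface containing $W\cap W'$. By property (ii), that surface contains $\cP(w)$ for small $w$. We conclude as in the proof of Corollary \ref{cor:criterion}.
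\end{proof}

\subsubsection{A prime number of vertices}

\begin{prop}\label{prop:prime}
If $n$ is prime, no mode is parabolic. Theorem \ref{thm:center} and Corollary \ref{cor:criterion} then apply to every $k$.
\end{prop}
\begin{proof}
For $x\not\equiv0$ mod $n$, put $\langle x\rangle=|2\sin(\pi x/n)|$. This depends only on $\pm x$ mod $n$, and $|2\cos(\pi x/n)|=\langle2x\rangle/\langle x\rangle$. The numbers $\langle1\rangle,\dots,\langle(n-1)/2\rangle$ are multiplicatively independent. Indeed, their ratios to $\langle 1\rangle$ are the independent cyclotomic units \cite[Chapter 8]{Wash}, and $\langle1\rangle$ is not a unit.

We may assume that $m=2r$. Modulo $n$ we then have $r\not\equiv0,\pm1$ and $2r\not\equiv\pm1$. Put $x=k-1$ and $y=k+1$. These are nonzero mod $n$, and $x\not\equiv\pm y$. By \eqref{half}, the equations $C_m=1$ and $C_m=-1$ read respectively
\[
\langle rx\rangle\langle y\rangle=\langle ry\rangle\langle x\rangle,\qquad \langle2rx\rangle\langle ry\rangle\langle y\rangle=\langle2ry\rangle\langle rx\rangle\langle x\rangle .
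\]
By independence, the first forces $rx$ to be congruent to $\pm ry$ or $\pm x$. The second forces $2rx$ to be congruent to $\pm2ry$, $\pm rx$ or $\pm x$. All of these are impossible, as $n>3$.
\end{proof}

Parabolic modes do occur for composite $n$. For $(n,k,m)=(24,5,14)$ we have $\tan(m\al/2)=t\tan(m\beta/2)$, so $C_m=1$. The same trigonometric equation governs the flexibility of regular bicycle polygons \cite{Tab,CC}. Theorem \ref{thm:exact} is not affected by such resonances, since it involves only one mode.

\section{Conclusion and discussion}\label{sec:five}

\subsection{Summary and perspectives}

The Pentagram Rigidity Conjecture fails for every $k\geq3$ as soon as $n>3k$, and it fails for almost all pairs $(n,k)$. The obstruction is visible in the linear response of the regular polygon. In the absence of parabolic modes it is the only obstruction near that polygon, and the elliptic modes give the exact dimension of the set of nearby orbits.

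Our positive results are local. When all modes are hyperbolic, a polygon that is not Poncelet must leave a fixed neighborhood of $o$, but we have not shown that it loses convexity. The conjecture may well be true for these pairs, which include $(7,3)$ and the case $(8,3)$ studied in \cite{S21,S24}. We also leave open the description of all nearby orbits when some mode is parabolic.

\subsection{The octahedron equation and convex orbits}

The following remark is not used in the proofs, but it explains the form of \eqref{exact}. Put $\sT_{\ell,j}=\Theta(p_0+x_{\ell,j})$. The three products in the equation
\[
\sT_{\ell+k,j}\,\sT_{\ell+1,j}=L_q\,\sT_{\ell,j+1}\,\sT_{\ell+k+1,j-1}+R_q\,\sT_{\ell+k+1,j}\,\sT_{\ell,j}
\]
have the form $\Theta(X+z)\Theta(X-z)$, with the same $X$ and with $z=m\delta/2$, $\omega/2$, $m\sigma/2$. By Weierstrass' three-term identity \cite{WW}, the equation holds with constants $L_q,R_q$ that tend to $L,R$ as $q\to0$. The denominators in \eqref{exact} thus form a positive solution of the octahedron equation with constant coefficients, periodic in $\ell$. Its first order term in $q$ solves \eqref{wave}.

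This suggests studying the global problem as a classification of positive solutions of the octahedron equation with two prescribed periods. A first step would be to linearize along the whole Poncelet family. The coefficients $L$ and $R$ would then become periodic, as they do for the toroidal initial data of \cite{DFSG}, and the determinant of the resulting system would show whether new oscillating modes appear away from the regular polygon.

\end{document}
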